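\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\renewenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\title{A Note on the Strong coNP-Hardness of Fixed-Priority
  Schedulability with One Self-Suspending Task}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong coNP-Hardness with One Self-Suspending Task}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  This note concerns sporadic tasks under preemptive fixed-priority
  scheduling on one processor, where only the task of lowest priority
  suspends itself and does so in a segmented pattern. Chen proved in
  2016 that deciding schedulability is strongly coNP-hard. We give a
  short, self-contained proof. Our reduction from 3-PARTITION has one
  short-period task, which can delay each computation segment at most
  twice. A deadline is missed only if every segment is delayed twice,
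  and this forces a partition. The proof needs no characterization of
  worst-case release patterns, no solution of a response-time
  recurrence, and no exchange argument. It covers constrained
  deadlines, implicit deadlines, and the existence of a feasible
  priority assignment for constrained deadlines.
\end{abstract}

\section{Introduction and Models}

Let $\tau_1,\ldots,\tau_n$ be sporadic tasks that share one
processor. Task $\tau_i$ releases jobs at least $T_i$ time units apart,
and each job is due $D_i$ time units after its release. We call $T_i$
the \emph{period}. Deadlines are \emph{constrained} if $D_i\le T_i$ for
all $i$, and \emph{implicit} if $D_i=T_i$ for all $i$. There are two
kinds of tasks:
\begin{itemize}
\item The tasks $\tau_1,\ldots,\tau_{n-1}$, and their jobs, are
  \emph{ordinary}. A job of $\tau_i$ needs at most $C_i$ units of
  processor time and never suspends.
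\item The task $\tau_n$ is a \emph{segmented self-suspending} task. Each
  of its jobs consists of $m$ computation segments, of which the $j$-th
  needs at most $C_n^j$ units of processor time. The first segment
  arrives when the job is released. Segment $j+1$ arrives after a
  suspension of at most $S_n^j$ time units, which starts when segment
  $j$ finishes.
\end{itemize}
All parameters, including $m$, are integers given in the input. A
\emph{release pattern} fixes release times, positive execution times,
and non-negative suspension times within these bounds. They may be real
numbers, and the system starts empty.

Scheduling is preemptive with fixed priorities (FP), and the jobs of one
task are served in release order. Except in
Corollary~\ref{cor:priority}, $\tau_n$ has the lowest priority. The
system is \emph{schedulable} if no release pattern leads to a missed
deadline.

Without suspension, schedulability can be decided by examining a single
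release pattern~\cite{LL73,Leh90}. Nelissen et al.~\cite{Nel15} refuted
a proposed extension of this principle to the present model and gave an
exponential-time analysis. Chen~\cite{Chen16a,Chen16b} then proved that
the problem is coNP-hard in the strong sense. Mohaqeqi, Ekberg, and
Yi~\cite{MEY16} also obtained this result, together with weak
coNP-hardness for a single suspension interval. See~\cite{Review19} for
a survey.

The closest work to ours is~\cite{Chen16a}, and we keep the layout of
its reduction from 3-PARTITION: one task per number, one segment per
set, and one task with a short period.\footnote{The comparison below is
  with the proof in~\cite{Chen16a}. The full texts
  of~\cite{Chen16b,MEY16} were not available to us.} The proof there
has three stages. It transforms an arbitrary release pattern into a
worst-case normal form (Lemmas 1, 2, and 4, and Properties 1--3). It
then solves the response-time recurrence of a segment in closed form.
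Finally, it uses a two-phase exchange argument (Lemma 7) to show that
overloading some segments cannot make up for underloading others.

\medskip\noindent
{\bf Contribution:} We prove the hardness results of~\cite{Chen16a}
without these three stages.
\begin{itemize}
\item We choose the short period to exceed the sum of \emph{all} the
  3-PARTITION numbers, and lengthen the segments to match. The
  short-period task then delays a segment at most twice, however heavily
  the segment is loaded. Overloading gains nothing, so there is no
  recurrence to solve and nothing to exchange
  (Section~\ref{sec:complexity}).
\item We bound the response time directly in an arbitrary schedule. This
  takes only the elementary busy-window facts of
  Section~\ref{sec:windows}, so no normal form is needed.
\end{itemize}
The only result used without proof is the strong NP-completeness of
3-PARTITION.

\section{Busy Windows of the Computation Segments}
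\label{sec:windows}

Fix a schedule. Call an instant $t$ \emph{clear} if every ordinary job
released before $t$ has finished by $t$. Let $J$ be a job of $\tau_n$
such that all earlier jobs of $\tau_n$ have finished when $J$ is
released. Let $g_j$ and $f_j$ be the arrival and finishing times of its
$j$-th segment, and let $s_j$ be the last clear instant with
$s_j\le g_j$. We call $[s_j,f_j)$ the $j$-th \emph{window}. Looking back
to a clear instant is the classical busy-period device~\cite{Leh90}. It
is also the first step of the transformation in~\cite{Chen16a}, which
follows~\cite{Nel15}.

\begin{lemma}
  \label{lem:windows}
  \begin{enumerate}
  \item[(a)] $f_{j-1}\le s_j\le f_{j-1}+S_n^{j-1}$ for $j=2,\ldots,m$.
  \item[(b)] If $0<x<f_j-s_j$, then the ordinary jobs released in
    $[s_j,s_j+x)$ have total execution time greater than $x-C_n^j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
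  (a) The instant $f_{j-1}$ is clear, because the lowest-priority task
  runs just before it. Hence
  $f_{j-1}\le s_j\le g_j\le f_{j-1}+S_n^{j-1}$.

  (b) Ordinary work is pending from $s_j$ to $g_j$, and segment $j$ is
  pending from $g_j$ to $f_j$. So the processor is busy throughout
  $[s_j,s_j+x)$. As $s_j$ is clear, it runs only segment $j$ and
  ordinary jobs released in this interval. The segment is unfinished at
  $s_j+x$, so it has received less than $C_n^j$ of these $x$ time units.
\end{proof}

\section{Computational Complexity}
\label{sec:complexity}

\begin{definition}[3-PARTITION]
  The input consists of positive integers $M\ge3$, $V$, and
  $v_2,\ldots,v_{3M+1}$, with $\sum_i v_i=MV$ and $V/4<v_i<V/2$. A
  \emph{solution} is a partition of $\{2,\ldots,3M+1\}$ into sets
  $A_1,\ldots,A_M$ with $\sum_{i\in A_j}v_i=V$ for every $j$.
\end{definition}
Deciding whether a solution exists is NP-complete in the strong
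sense~\cite{GJ79}.

\subsection{Constrained-Deadline Task Systems}

\begin{definition}[Reduction]
  \label{def:reduction}
  Given an instance of 3-PARTITION, put
  \[
    L=MV,\qquad P=L+V,\qquad D=(2M-1)P+1,
  \]
  and form the following $n=3M+2$ tasks:
  \begin{itemize}
  \item $\tau_1$ has $C_1=1$, $T_1=P$, and $D_1=L+1$.
  \item For $2\le i\le 3M+1$, $\tau_i$ has $C_i=v_i$, $T_i=D$, and
    $D_i=L+1$.
  \item $\tau_n$ has $M$ segments with $C_n^j=L$, suspensions
    $S_n^j=P-2$, and $D_n=T_n=D$.
  \end{itemize}
  Task $\tau_n$ has the lowest priority. The order of the other tasks is
  arbitrary.
\end{definition}
The deadlines are constrained, since $L+1\le P\le D$.

\begin{lemma}
  \label{lem:ordinary}
  If $s$ is clear, then some instant in $(s,s+L+1]$ is clear.
  Consequently, all ordinary jobs meet their deadlines.
\end{lemma}
\begin{proof}
  Each ordinary task releases at most one job in $[s,s+L+1)$, and these
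  jobs need at most $L+1$ time units together. If no instant in
  $(s,s+L+1]$ were clear, the processor would spend $L+1$ time units on
  them without finishing them, which is impossible. For the second
  claim, take $s$ to be the last clear instant at or before the release
  of the job.
\end{proof}

\begin{lemma}
  \label{lem:yes}
  If the 3-PARTITION instance has a solution, then $\tau_n$ can miss a
  deadline.
\end{lemma}
\begin{proof}
  Let $A_1,\ldots,A_M$ be a solution. Release $\tau_n$ at time $0$,
  release $\tau_1$ at times $0,P,2P,\ldots$, and release each $\tau_i$
  with $i\in A_j$ at time $a_j=2(j-1)P$. Let all executions and
  suspensions take their maximum lengths.

  Suppose that segment $j$ arrives at $a_j$ and that $a_j$ is clear, as
  is the case for $j=1$. The work arriving at $a_j$ is $1+V+L=P+1$, so
  one unit remains when $\tau_1$ is released again at $a_j+P$. The
  segment therefore finishes at $a_j+P+2$. If $j<M$, the next segment
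  arrives $P-2$ time units later, at the clear instant $a_{j+1}$. By
  induction, the job finishes at $a_M+P+2=D+1$.
\end{proof}

\begin{lemma}
  \label{lem:no}
  If $\tau_n$ can miss a deadline, then the 3-PARTITION instance has a
  solution.
\end{lemma}
\begin{proof}
  Let $J$ be the first job of $\tau_n$ that misses its deadline in some
  schedule. Since $D_n=T_n$, Section~\ref{sec:windows} applies to $J$.
  Choose the time origin so that $s_1=0$. Then $f_M>D$, and $g_1<D$ by
  Lemma~\ref{lem:ordinary}. Jobs released at or after $D$ do not affect
  whether $J$ finishes by $D$, so we may assume that there are none. Each
  of $\tau_2,\ldots,\tau_{3M+1}$ then releases at most one job from time
  $0$ on.

  Let $A_j$ be the set of indices $i\in\{2,\ldots,3M+1\}$ for which
  $\tau_i$ releases a job in the $j$-th window, and let
  $w_j=\sum_{i\in A_j}v_i$. By Lemma~\ref{lem:windows}(a) the windows are
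  disjoint. Hence so are the sets $A_j$, and $\sum_j w_j\le MV$.

  For $k\in\{1,2\}$ we have
  \begin{equation}
    \label{eq:window}
    L+w_j+k\le kP \quad\Longrightarrow\quad f_j-s_j\le L+w_j+k .
  \end{equation}
  Indeed, suppose that $x=L+w_j+k$ is at most $kP$ and less than
  $f_j-s_j$. In $[s_j,s_j+x)$, task $\tau_1$ releases at most $k$ units
  of work, and the other ordinary tasks release at most $w_j$. The total
  is at most $x-L$, contrary to Lemma~\ref{lem:windows}(b).

  The premise of~\eqref{eq:window} always holds for $k=2$, because
  $w_j\le L$. It holds for $k=1$ if $w_j\le V-1$. Thus, if $w_j\le V-1$
  for even one $j$, adding up the windows and the gaps between them gives
  \[
    f_M\le\sum_{j=1}^{M}(L+w_j+2)-1+(M-1)(P-2)\le(2M-1)P+1=D,
  \]
  a contradiction. So every integer $w_j$ is at least $V$. As
  $\sum_j w_j\le MV$, every $w_j$ equals $V$, and $A_1,\ldots,A_M$ is a
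  solution.
\end{proof}

\begin{theorem}[Chen {\cite[Theorem 1]{Chen16a}}]
  \label{thm:main}
  Deciding FP schedulability of constrained-deadline sporadic tasks on
  one processor is coNP-hard in the strong sense. This holds even if the
  lowest-priority task is the only self-suspending task, and it is
  segmented with two or more suspension intervals.
\end{theorem}
\begin{proof}
  The system of Definition~\ref{def:reduction} is computable in
  polynomial time and has $M-1\ge2$ suspension intervals. Its timing
  parameters are integers no larger than $D\le 2M(M+1)V$, so the
  reduction is also polynomial when all numbers are written in unary. By
  Lemmas~\ref{lem:ordinary}--\ref{lem:no}, the system is schedulable if
  and only if the 3-PARTITION instance has no solution.
\end{proof}

\begin{corollary}[Chen {\cite[Corollary 1]{Chen16a}}]
  \label{cor:priority}
  For constrained-deadline systems with one segmented self-suspending
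  task, it is strongly coNP-hard to decide whether some priority order
  makes the system schedulable.
\end{corollary}
\begin{proof}
  Use the same tasks. Suppose that an ordinary task has the lowest
  priority, and release all tasks at time $0$ with maximum execution
  times. Its job must wait for the other ordinary jobs and for the first
  segment of $\tau_n$. It finishes no earlier than $2L+1$ and misses its
  deadline $L+1$. So $\tau_n$ must be last, and
  Lemmas~\ref{lem:ordinary}--\ref{lem:no} hold for every such order.
\end{proof}

\subsection{Implicit-Deadline Task Systems}

In Definition~\ref{def:reduction}, raise the deadline of every ordinary
task to its period. All deadlines are now implicit. No schedule changes,
the ordinary jobs still meet their deadlines, and $\tau_n$ is
untouched. Hence Theorem~\ref{thm:main} also holds for implicit
deadlines. Ordering the tasks by index shows that it holds even with
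rate-monotonic priorities and only two distinct periods, $P$ and $D$.

\section{Conclusions and Discussions}

The hardness comes from a single threshold. A segment can suffer a second
unit of delay from $\tau_1$ only if the other ordinary tasks give it a
load of at least $V$, and it never suffers a third. The deadline is
missed only if all $M$ segments reach this threshold, while the total
load available is $MV$.

The pattern in Lemma~\ref{lem:yes} uses integer release times and maximum
execution and suspension times, whereas Lemma~\ref{lem:no} covers all
patterns. The results therefore also hold in discrete time, and when
execution and suspension times are fixed rather than bounded. As
in~\cite{Chen16a}, the number of segments grows with the instance, and
Corollary~\ref{cor:priority} concerns constrained deadlines only.

\end{document}
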